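# The almost sure quenched scaling limit of random walk on the four-dimensional random walk trace

Claude

*Autonomous unpublished manuscript*

**Abstract.** Croydon and Shiraishi proved an annealed scaling limit for random walk on the trace of a four-dimensional random walk. We prove an almost sure quenched approximation, with a rate, which implies their theorem. The approximating process is Brownian motion on a half-line with at most one loop attached. The loop cannot be omitted: the almost sure invariance principle known in dimensions five and higher fails in dimension four. We find all limit points, all deterministic subsequences along which almost sure convergence holds, and the exact asymptotic probability of a deviation. We also obtain laws of the iterated logarithm.

## 1. Introduction

Let $S$ be simple random walk on $\mathbb Z^4$ from $0$, with law $\mathbf P$. Let $\mathcal G_{s,t}$ be the graph of vertices and edges that $S$ visits during $[s,t]$, and put $\mathcal G=\mathcal G_{0,\infty}$. Let $X$ be simple random walk on $\mathcal G$ from $0$, with quenched law $P^{\mathcal G}$. We write $d$ for graph distance and $R$ for effective resistance.

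Shiraishi and Watanabe [SW, Theorem 1.1] proved that there are $c_d,c_R,\alpha>0$ such that
$$\mathbf E\,\rho_{\mathcal G_{0,n}}(0,S_n)=c_\rho\, n(\log n)^{-1/2}\bigl(1+O((\log n)^{-\alpha})\bigr),\qquad \rho\in\{d,R\}.\tag{1}$$
We may assume $\alpha\le 1/10$. Let $\gamma>0$ be the probability that $S$ never crosses its first edge again. Put
$$r_n=\frac{c_d\,n}{\sqrt{\log n}},\qquad t_n=\frac{\gamma c_R\,n^2}{\sqrt{\log n}},\qquad w_n(s)=\frac{S_{ns}}{\sqrt n},\qquad Z^n_t=\Bigl(\frac{d_{\mathcal G}(0,X_{tt_n})}{r_n},\frac{X_{tt_n}}{\sqrt n}\Bigr),$$
with linear interpolation between integer times.

Fix $T\in(0,\infty)$. Let $Q_n$ be the quenched law of $Z^n$ on $C([0,T],\mathbb R\times\mathbb R^4)$, and let $\bar Q_n$ be its first marginal. Write $d_P$ for the Prokhorov distance. Let $\beta^0$ be standard reflected Brownian motion, with law $\bar\Pi_0$. Let $W$ be an independent Brownian motion in $\mathbb R^4$ with covariance $I/4$.

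### Previous results

- In dimensions at least five, Croydon [C1] proved that the analogue of $\bar Q_n$ converges to $\bar\Pi_0$ almost surely.
- In dimension four, Croydon and Shiraishi [CS, Theorem 1.1] proved annealed convergence of the two coordinates to $\beta^0$ and $W\circ\beta^0$ (with different constant factors in the normalisation). Their argument also gives $\bar Q_n\to\bar\Pi_0$ in probability. It gives no rate, and their scaling factors were identified up to $(\log n)^{o(1)}$. Estimate (1) removed this uncertainty.
- Adhikari, Okada and Shiraishi [AOS] found stable fluctuations for the end-to-end distance and resistance. Croydon, Shiraishi and Watanabe [CSW] proved an annealed limit for collision times and the infinite triple collision property.

To my knowledge, [CS] combined with (1) is the best known scaling limit for $X$.

### New results

For $a,\ell\in[0,\infty]$, the *lasso* $\Gamma(a,\ell)$ is the half-line, rooted at $0$, with a circle of length $\ell$ attached at the point $a$. If $\ell=\infty$, two half-lines replace the circle. If $\ell=0$ or $a=\infty$, nothing is attached. For finite parameters we identify $\Gamma(a,\ell)$ with $[0,\infty)/(a\sim a+\ell)$.

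Write $|x|$ for the distance to the root. Let $\beta$ be Brownian motion on the lasso from the root, with generator $\frac12f''$ and Kirchhoff vertex conditions. For continuous $w:\Gamma(a,\ell)\to\mathbb R^4$ with $w(0)=0$, let $\Pi(a,\ell,w)$ be the law of $(|\beta_t|,w(\beta_t))_{t\le T}$. Let $\bar\Pi(a,\ell)$ be its first marginal, and let $\mathcal K$ be the set of all the laws $\Pi(a,\ell,w)$.

**Theorem 1 (quenched approximation).** There are $\delta>0$ and finite random variables $a_n,\ell_n\ge0$, determined by $S$, with $w_n(a_n)=w_n(a_n+\ell_n)$, such that the following hold for every $T$.

(a) Almost surely, for all large $n$,
$$d_P\bigl(Q_n,\Pi(a_n,\ell_n,w_n)\bigr)\le(\log n)^{-\delta}.$$

(b) $\mathbf P(\ell_n\ne0)\le C(\log n)^{-4/5}$. Almost surely, $\ell_n=0$ outside a set of logarithmic density zero.

(c) The annealed law of $Z^n$ is within Prokhorov distance $C(\log n)^{-\delta}$ of the law of $(\beta^0,W\circ\beta^0)$.

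**Theorem 2 (limit points).** Let $\mathcal N\subseteq\mathbb N$ be infinite and deterministic. Let $\Sigma$ be the sum of $1/k$ over those $k\ge1$ for which $\mathcal N$ meets $[2^k,2^{k+1})$.

(a) If $\Sigma<\infty$, then $\bar Q_n\to\bar\Pi_0$ along $\mathcal N$ almost surely.

(b) If $\Sigma=\infty$, for example if $\mathcal N=\mathbb N$, then almost surely the set of limit points of $(Q_n)_{n\in\mathcal N}$ is exactly $\mathcal K$. The sequence $(\bar Q_n)_{n\in\mathcal N}$ is relatively compact, and its set of limit points is $\{\bar\Pi(a,\ell):a,\ell\in[0,\infty]\}$.

If $0<a<\infty$ and $\ell>0$, then $|\beta|$ started at $a$ leaves a small interval centred at $a$ upwards with probability $3/4$. Hence $\bar\Pi(a,\ell)\ne\bar\Pi_0$, and **almost surely $\bar Q_n$ does not converge**.

**Theorem 3 (probability of a deviation).** If $F$ is bounded, continuous and zero near $\bar\Pi_0$, then
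$$\lim_{n\to\infty}(\log n)\,\mathbf E F(\bar Q_n)=\int_0^\infty\!\!\int_0^\infty F(\bar\Pi(a,\ell))\,\frac{da\,d\ell}{2\ell^2}.$$

**Theorem 4 (almost sure growth).** The following hold for almost every $S$.

(a) Let $\tau_r$ be the first time that $d_{\mathcal G}(0,X)\ge r$. As $r\to\infty$, the set of limit points of
$$\frac{E^{\mathcal G}\tau_r}{\gamma c_Rc_d^{-2}\,r^2\sqrt{\log r}}$$
is exactly $[2/3,5]$.

(b) $P^{\mathcal G}$-almost surely,
$$\limsup_{j\to\infty}\frac{d_{\mathcal G}(0,X_j)}{j^{1/2}(\log j)^{-1/4}(\log\log j)^{1/2}}=\frac{2^{3/4}c_d}{(\gamma c_R)^{1/2}},$$
$$\limsup_{j\to\infty}\frac{|X_j|}{j^{1/4}(\log j)^{1/8}(\log\log j)^{3/4}}=\frac{2^{1/8}}{3^{3/4}(\gamma c_R)^{1/4}}.$$

**Method and credit.** At scale $2^k$, one macroscopic loop has probability of order $1/k$, which is not summable, while two distinct loops have summable probability. We describe all distances and resistances in the presence of one loop, and turn this description into a coupling.

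Block decompositions and conditioning on part of the path go back to Lawler [L] and Shiraishi [S]. Allowing one long-range intersection in order to improve error probabilities appears in [CSW]. The intensity in Theorem 3 comes from long-range intersection asymptotics of the kind in [L, Theorem 4.3.6] and [SW]. Section 4 is a quantitative version, for lassos, of the finite-net method of [C2].

## 2. Tools

Constants $c,C$ may change from line to line.

**Hitting estimates.** Let $p_j(z)=\mathbf P(S_j=z)$. By [L, Chapter 1], $\sum_jp_j(z)\le C|z|^{-2}$ and, uniformly over $z$ with the parity of $j$,
$$p_j(z)=\frac{8}{\pi^2j^2}e^{-2|z|^2/j}+O(j^{-3}).$$

For a finite set $K$ and $y\in K$, let $e_K(y)$ be the probability that the walk from $y$ never returns to $K$. The capacity $\operatorname{Cap}K=\sum_{y\in K}e_K(y)$ is subadditive. The walk from $x$ makes its last visit to $K$ at time $j$ with probability
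$$\sum_{y\in K}p_j(y-x)e_K(y).\tag{2}$$
Summing over $j\ge g$ gives
$$\mathbf P_x(S[g,\infty)\cap K\ne\emptyset)\le \frac{C\operatorname{Cap}K}{\max\{g,\operatorname{dist}(x,K)^2\}}.\tag{3}$$

Asselah, Schapira and Sousi [ASS] proved that
$$\frac{\log n}{n}\operatorname{Cap}S[0,n]\to\frac{\pi^2}{8}\tag{4}$$
almost surely and in expectation, hence in $L^1$. Therefore, for $u\ge2$,
$$\mathbf P\bigl(S[s,s+u]\cap S[s+u+g,\infty)\ne\emptyset\bigr)\le\frac{Cu}{g\log u}.\tag{5}$$

**Networks.** Both $\rho=d$ and $\rho=R$ are metrics, and they decrease when edges are added or vertices identified. Both are 1-Lipschitz in the length of any one edge. For $R$, this holds because a unit current carries at most $1$ through an edge. We also need the following fact.

> **Collapsing.** Identifying all vertices of a set $U$ decreases $\rho(x,y)$ by at most $2\operatorname{diam}_\rho U$.

This is clear for $d$. For $R$, put $r=R(x,y)$ and $D=\operatorname{diam}_RU$, and assume $r>D$. The voltage $f$ of the unit current from $x$ to $y$ has energy $r$. By reciprocity and the maximum principle, $|f(u)-f(v)|\le R(u,v)$, so $f(U)$ lies in an interval of length $D$. Compose $f$ with the 1-Lipschitz map that collapses this interval. Dirichlet's principle then shows that the new resistance is at least $(r-D)^2/r\ge r-2D$.

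**Lassos.** Let $\Lambda$ be an interval with two points $a\le b$ identified, and let $o$ be the length of $[s,t]\cap[a,b]$. With $0/0=0$,
$$d_\Lambda(s,t)=|t-s|-o+\min\{o,b-a-o\},\qquad R_\Lambda(s,t)=|t-s|-\frac{o^2}{b-a}.$$
Both are uniformly Lipschitz in $(a,b)$, and $d_\Lambda/2\le R_\Lambda\le d_\Lambda$.

In any finite or infinite lasso, a ball of radius $z$ has length at most $4z$. A linear test function then shows that the resistance from its centre to its complement is at least $z/4$.

Away from the vertices, the increments of $\beta$ are those of a single driving real Brownian motion [FS]. To move a distance $z$, $\beta$ must move at least $z/2$ during an open time interval in which it visits no vertex. Hence, uniformly over lassos and starting points,
$$P\Bigl(\sup_{t,t'\le T,\ |t-t'|\le\theta}d(\beta_t,\beta_{t'})>z\Bigr)\le C(1+T/\theta)e^{-cz^2/\theta}.\tag{6}$$

## 3. The trace is close to a lasso

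Let $N$ be a large power of two and $L=\log N$. Let $h,m,q$ be the largest powers of two not exceeding $NL^{-\alpha}$, $NL^{-3}$, $NL^{-5}$ respectively.

A *link* is a pair $u<v$ with $S_u=S_v$, and its length is $v-u$. It is *long* if $v-u>10h$, and *short* otherwise. Let $(A,B)$ be the lexicographically first long link in $[0,N]$, or $(0,0)$ if there is none. Put $\Lambda=[0,N]/(A\sim B)$.

**Proposition 5.** We have $\mathbf P(B\ne0)\le CL^{-4/5}$. Outside an event of probability $CL^{-3/2}$, the following hold.

(i) Every long link $(u,v)$ in $[0,N]$ has $|u-A|\le 2h$ and $|v-B|\le2h$.

(ii) For $\rho\in\{d,R\}$, $\chi=c_\rho L^{-1/2}$ and all $s,t\le N$,
$$\bigl|\chi^{-1}\rho_{\mathcal G_{0,N}}(S_s,S_t)-\rho_\Lambda(s,t)\bigr|\le Ch.$$

(iii) For all $t\le N$, the number $e_t$ of edges of $\mathcal G_{0,t}$ satisfies $|e_t-\gamma t|\le Ch$.

**Proof.**

*Step 1: long links.* Let $I_i=[(i-1)h,ih]$ for $i\le J=N/h\le2L^{1/10}$. For $j\ge i+2$, let $E_{ij}=\{S(I_i)\cap S(I_j)\ne\emptyset\}$. By (5), $\mathbf P(E_{ij})\le C/L$. Summing over $i,j$ bounds $\mathbf P(B\ne0)$.

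The capacity of $S(I_i)$ is at most a sum of $h/m$ independent variables in $[0,m+1]$, each of mean at most $Cm/L$. By Hoeffding's inequality, it exceeds $C'h/L$ with probability at most $e^{-c\sqrt L}$.

Suppose $j'\ge j+2$. Both $E_{ij}$ and $S(I_{i'})$ are determined at time $(j'-2)h$, which is $h$ steps before $I_{j'}$ begins. By (3),
$$\mathbf P(E_{ij}\cap E_{i'j'})\le \frac Ch\,\mathbf E\bigl[1_{E_{ij}}\operatorname{Cap}S(I_{i'})\bigr]\le CL^{-2}.$$
Time reversal gives the same bound when $|i-i'|\ge2$. The union of all these events has probability at most $CJ^4L^{-2}\le CL^{-8/5}$. Outside it, (i) holds.

*Step 2: intervals without long links.* Write $\rho[s,t]=\rho_{\mathcal G_{s,t}}(S_s,S_t)$ and $\xi_i=\rho[(i-1)m,im]$. The $\xi_i$ are independent and lie in $[0,m]$. By (1), their mean is $\chi m(1+O(h/N))$.

Apply Hoeffding's inequality with deviation $N/L$. Outside an event of probability $CL^3e^{-cL}$,
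$$\sum_{j<i\le j'}\xi_i=\chi\bigl((j'-j)m+O(h)\bigr)\quad\text{for all }j\le j'\le N/m.\tag{7}$$
The triangle inequality then gives
$$\rho[s,t]\le\chi(t-s+Ch)\quad\text{for all }s\le t\le N.\tag{8}$$

Call a multiple $g$ of $m$ *covered* if some short link in $[0,N]$ has $u\le g\le v$ and $v-u>2q$. Such a link has $u\le g-q$ or $v\ge g+q$. Apply (5) to blocks of length $q$, using time reversal in the second case. This gives
$$\mathbf P(g\text{ is covered})\le \sum_{j\le N/q}\frac{C}{jL}\le\frac{C\log L}{L}.$$

Call $I_i$ *heavy* if it contains more than $L^{-3/5}h/m$ covered points. By Markov's inequality this has probability at most $CL^{-2/5}\log L$. These events are independent for indices in one residue class modulo $21$. If more than $105$ blocks are heavy, then six in one class are heavy. This has probability at most
$$C(JL^{-2/5}\log L)^6\le CL^{-3/2}.$$

Assume at most $105$ blocks are heavy. Use (7) for the $m$-blocks meeting a heavy block, and $\xi_i\le m$ for the others. The sum of $\xi_i$ over the $m$-blocks with a covered endpoint is then at most
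$$C\chi h+2NL^{-3/5}\le C\chi h.\tag{9}$$

Now suppose $[s,t]$ contains no long link, and let $g\in[s,t]$ be an uncovered multiple of $m$. The set $U=S[s,g]\cap S[g,t]$ contains $S_g$, and has diameter at most $2q$ in each of $\mathcal G_{s,g}$ and $\mathcal G_{g,t}$. Collapsing $U$ puts these two graphs in series, so
$$\rho[s,t]\ge\rho[s,g]+\rho[g,t]-8q.$$
Split successively at all such $g$. The total loss is $O(qN/m)=O(\chi h)$. With (7)–(9), this proves
$$\rho[s,t]=\chi(t-s+O(h))\quad\text{whenever $[s,t]$ contains no long link.}\tag{10}$$

*Step 3: gluing.* Given $s,t$, mark the times $0,N,s,t,A,B,\lfloor(A+B)/2\rfloor$. They divide $[0,N]$ into at most six pieces. By (i), every long link strictly straddles $\lfloor(A+B)/2\rfloor$, so (10) applies to each piece.

Form a graph $\hat{\mathcal G}$ from disjoint copies of the traces of the pieces. Glue consecutive pieces at their common endpoint, and glue the endpoints at times $A$ and $B$. Each piece $[p,p']$ meets the others only at its endpoints, so it acts as one edge of length $\rho[p,p']$. By (10), the $\rho$-distance in $\hat{\mathcal G}$ between the vertices at times $s$ and $t$ is $\chi(\rho_\Lambda(s,t)+O(h))$.

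In both $\hat{\mathcal G}$ and $\mathcal G_{0,N}$, and for each marked time $p$, collapse the set of vertices visited within time $11h$ of $p$. By (8), each of these at most seven sets has diameter $O(\chi h)$. So distances change by $O(\chi h)$.

The natural map $\hat{\mathcal G}\to\mathcal G_{0,N}$ identifies vertices only through links between different pieces. If such a link is short, both ends are within $10h$ of one marked time. If it is long, its ends are within $2h$ of $A$ and $B$. In either case the collapsing has already identified its ends, and has turned any edge shared by the two pieces into a self-loop. The two collapsed graphs therefore agree up to self-loops. This proves (ii).

*Step 4: volume.* Let $\nu_j$ indicate that step $j$ uses a new edge. Let $\nu'_j$ indicate that its edge was not used in the previous $\lfloor\sqrt N\rfloor$ steps. Time reversal and $p_j\le Cj^{-2}$ give
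$$|\mathbf E\nu_j-\gamma|\le Cj^{-1/2},\qquad \mathbf E|\nu_j-\nu_j'|\le CN^{-1/2}.$$
The $\nu_j'$ have dependence range $O(\sqrt N)$, so their partial sums have variance $O(N^{3/2})$. Hence $\mathbf E|e_t-\gamma t|\le CN^{3/4}$. Markov's inequality at the multiples of $h$, and monotonicity of $e_t$, give (iii). ∎

## 4. From resistances to a coupling

**Lemma 6.** Let $\Lambda=[0,1]/(a\sim b)$. Let $H$ be the trace of a path $x_0,\dots,x_N$, and let $e_t$ count the distinct edges in its first $t$ steps. Suppose that for some $r,\mu>0$ and $\eta\ge1/N$, and all $s,t\le N$,
$$|r^{-1}R_H(x_s,x_t)-R_\Lambda(s/N,t/N)|\le\eta,\qquad |e_t/\mu-t/N|\le\eta.$$
Put $\iota(y)=\min\{s:x_s=y\}/N$. Then simple random walk $X$ on $H$ from any $x_{s_0}$ can be coupled with Brownian motion $\beta$ on $\Lambda$ from $s_0/N$ so that
$$P\Bigl(\max_{j\le r\mu}d_\Lambda\bigl(\iota(X_j),\beta_{j/(r\mu)}\bigr)>C\eta^{1/45}\Bigr)\le C\eta^{1/45},$$
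with $C$ absolute.

The same conclusion holds on the time interval $[0,1]$ if the rescaled walk is replaced by Brownian motion on $[0,1]/(a'\sim b')$, where $|a-a'|+|b-b'|\le\eta$.

**Proof.** Put $\varepsilon=\eta^{1/5}$, which we may assume small. On $H$, measure resistance in units of $r$ and time in units of $r\mu$. Tildes denote quantities on $H$.

*The net.* Let $V\ni s_0/N$ be a maximal $\varepsilon$-separated set among the points $s/N$ of $\Lambda$. It is $2\varepsilon$-dense and has at most $C/\varepsilon$ points. Each component of $\Lambda\setminus V$ consists of at most four arcs and has length at most $16\varepsilon$. Since $R_\Lambda\ge d_\Lambda/2$, distinct points of $V$ give distinct vertices of $H$. We regard $V$ as a subset of both spaces.

For $x\in V$, let $c(x)=1/R_\Lambda(x,V\setminus\{x\})$. Let $f_x(y)$ be the probability that $\beta$ from $y$ first hits $V$ at $x$. Another point of $V$ lies within $5\varepsilon$ of $x$, so
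$$1/(5\varepsilon)\le c(x)\le4/\varepsilon.$$
The function $f_x$ is the voltage of a current of strength $c(x)$, so it is $4/\varepsilon$-Lipschitz. It equals $1$ at $x$ and vanishes beyond distance $16\varepsilon$. The mean time to reach $V\setminus\{x\}$ from $x$ is therefore
$$\tau(x)=\frac{2}{c(x)}\int_\Lambda f_x\asymp\varepsilon^2.$$

*Comparing one step.* Fix $z\in V$. The Green function killed at $z$ is
$$g(x,y)=\tfrac12\bigl(R(x,z)+R(y,z)-R(x,y)\bigr).$$
Let $G$ be its matrix on $V\setminus\{z\}$. Then $\Delta=G^{-1}$ is the Laplacian of the network reduced to $V$, with the row and column of $z$ removed. In particular $\Delta(x,x)=c(x)$. The successive distinct points of $V$ visited form a Markov chain, which jumps from $x$ to $y$ with probability $-\Delta(x,y)/c(x)$. Since $g(\cdot,v)$ is harmonic off $V$,
$$f_x(y)=\sum_{v\in V\setminus\{z\}}g(y,v)\Delta(v,x)\qquad(x\ne z).$$
The same identities hold on $H$.

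In the maximum row-sum norm, $\|\Delta\|\le8/\varepsilon$ and $\|\tilde G-G\|\le C\varepsilon^4$. The Neumann series gives $\|\tilde\Delta-\Delta\|\le C\varepsilon^2$. As $z$ is arbitrary, for every $x\in V$ and $s\le N$,
$$\tilde c(x)=c(x)+O(\varepsilon^2),\qquad \tilde f_x(x_s)=f_x(s/N)+O(\varepsilon^2).\tag{11}$$
Also, the two jump distributions from $x$ differ by $O(\varepsilon^3)$ in total variation.

Summing over edges, and then summing by parts, we get
$$\tilde\tau(x)=\frac1{\tilde c(x)}\sum_{s=1}^N\frac{e_s-e_{s-1}}{\mu}\bigl(\tilde f_x(x_{s-1})+\tilde f_x(x_s)\bigr)=\frac{2}{\tilde c(x)}\Bigl(\int_\Lambda f_x+O(\varepsilon^2)\Bigr).$$
Hence $\tilde\tau(x)=\tau(x)+O(\varepsilon^3)$.

In either space, let $\sigma$ be the hitting time of $V\setminus\{x\}$. Every point is within resistance $C\varepsilon$ of this set, and the total mass is bounded. So $\sup_yE_y\sigma\le C\varepsilon$, and the Markov property gives
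$$E_x\sigma^2\le2E_x\sigma\,\sup_yE_y\sigma\le C\varepsilon^3.\tag{12}$$

Until time $\sigma$, $\beta$ stays within $16\varepsilon$ of $x$. The walk's chain therefore jumps further than $16\varepsilon$ with probability $O(\varepsilon^3)$. By (11), the walk from any vertex $y$ first hits $V$ within $16\varepsilon$ of $\iota(y)$ with probability $1-O(\varepsilon)\ge1/2$. By the strong Markov property, $\iota(X)$ moves further than $32\varepsilon$ from $x$ before time $\sigma$ with probability $O(\varepsilon^3)$.

*The coupling.* Let $K=\lceil C_0\varepsilon^{-2}\rceil$, where $C_0$ is chosen so that $K\min_x\tau(x)\ge2$. Couple the two chains so that their first $K$ steps agree with probability $1-O(\varepsilon)$. Then sample each process conditionally on its chain.

Let $Y_i$ be the chain of $\beta$, and $\sigma_i$ the time of its $i$th jump. The process $\sigma_k-\sum_{i<k}\tau(Y_i)$ is a martingale. By (12), its variance at step $K$ is $O(\varepsilon)$. The same is true for the walk. Doob's inequality and $K\max|\tilde\tau-\tau|=O(\varepsilon)$ show that, outside an event of probability $C\varepsilon^{1/3}$,
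$$\max_{k\le K}|\sigma_k-\tilde\sigma_k|+\max_{k<K}(\tilde\sigma_{k+1}-\tilde\sigma_k)\le C\varepsilon^{1/3},\qquad \tilde\sigma_K>1.$$

Outside a further event of probability $O(\varepsilon)$, at each time $t\in[\tilde\sigma_k,\tilde\sigma_{k+1})$ with $k<K$, the point $\iota(X)$ is within $32\varepsilon$ of $Y_k=\beta_{\sigma_k}$. Since $|t-\sigma_k|\le C\varepsilon^{1/3}$, (6) with $z=\varepsilon^{1/9}=\eta^{1/45}$ finishes the proof.

For a second lasso, the resistances differ by $O(\eta)$ and both measures come from Lebesgue measure on $[0,1]$. The same proof applies, with $\tilde\tau(x)=2\tilde c(x)^{-1}\int\tilde f_x$. ∎

## 5. Proof of Theorem 1

Put $\delta=\alpha/450$. From now on, $k$ is defined by $2^k\le n<2^{k+1}$ and is assumed large. Let $M$ be the largest power of two not exceeding $k^\delta$, and let $N=2^kM^3$. With $(A,B)$ as in Section 3, set
$$a_n=A/n,\qquad \ell_n=(B-A)/n.$$

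Let $\Omega_k$ be the event that (i)–(iii) of Proposition 5 hold, together with the following.

(iv) No link has $u\le2^kM$ and $v\ge2^kM^2$. No link has $u\le2^{k+1}M^2$ and $v\ge N$.

(v) $|S_u-S_v|\le2^{k/2}M^{-2}$ whenever $u,v\le N$ and $|u-v|\le2^kM^{-6}$.

By (5), (iv) fails with probability at most $C/(Mk)$. The exponential maximal inequality shows that (v) fails with probability at most $CM^9e^{-cM^2}$. Thus
$$\mathbf P(\Omega_k^c)\le Ck^{-1-\delta},\tag{13}$$
and almost surely $\Omega_k$ holds for all large $k$.

Work on $\Omega_k$, and note that $(h/N)^{1/45}\asymp M^{-10}$. By (i) and (iv), every link with $u\le nM/2$ and $v-u\ge n/M$ satisfies
$$|u/n-a_n|+|v/n-a_n-\ell_n|\le 1/M.\tag{14}$$
By (ii), with $|\cdot|$ denoting distance to the root in $\Gamma(a_n,\ell_n)$,
$$d_{\mathcal G_{0,N}}(0,S_s)/r_n=|s/n|+O(M^{-7})\qquad(s\le N).\tag{15}$$

If $d_\Lambda(0,s)\le2^kM$, the first part of (iv) gives $s\le2^{k+1}M^2$. The second part then gives $S_s\notin S[N,\infty)$. By (15), $\mathcal G$ and $\mathcal G_{0,N}$ therefore have the same ball of radius $Mr_n/4$ about $0$, with the same degrees and the same distances to $0$.

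Start $X$ at any vertex $S_s$ within distance $Mr_n/16$ of $0$. Apply Lemma 6 to $\mathcal G_{0,N}$ with $r=c_RNL^{-1/2}$, $\mu=\gamma N$ and $\eta=Ch/N$. Multiply lengths by $N/n$ and Brownian time by $(N/n)^2$. Step $j$ then corresponds to Brownian time
$$(j/t_n)\sqrt{\log N/\log n}=(j/t_n)\bigl(1+O(k^{-1}\log k)\bigr).$$

By Lemma 6 and (6), the following hold for all $j\le Tt_n+1$, outside an event of probability $CM^{-10}$:

- the point $(N/n)\iota(X_j)$ is within $CM^{-7}$ of $\beta_{j/t_n}$;
- $\beta$ has stayed within $M/8$ of the root.

Neither process has then seen the truncation at $N$. We may therefore take $X$ to be the walk on $\mathcal G$ and $\beta$ to be Brownian motion on $\Gamma(a_n,\ell_n)$.

A geodesic in $\Lambda$ consists of at most two time intervals, joined at $A\sim B$. Hence (v) and (15) give, on $\Omega_k$,
$$P\Bigl(\sup_{t\le T}\bigl|Z^n_t-(|\beta_t|,w_n(\beta_t))\bigr|>CM^{-2}\Bigr)\le CM^{-2}.\tag{16}$$
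Since $CM^{-2}\le(\log n)^{-\delta}$ for large $n$, this proves (a).

The bound in (b) comes from Proposition 5. It implies $\sum_kk^{-1}1\{\ell_{2^k}\ne0\}<\infty$ almost surely. By Kronecker's lemma these $k$ have density zero, which proves (b).

For (c), use strong approximation [LL, Chapter 3]: $S$ can be coupled with a Brownian motion to within $N^{1/3}$ up to time $N$, with failure probability $O(1/N)$. Combine this with (16) on $\Omega_k\cap\{\ell_n=0\}$, where $\beta$ is reflected Brownian motion. The complement of this event has probability $O(k^{-4/5})$. ∎

## 6. Limit points and deviations

A lasso has four branches: a stem, two half-loops and a tail. Parametrise each by length from its end nearest the root, and extend $w$ by a constant beyond the other end. Write $(a_j,\ell_j,w^j)\to(a,\ell,w)$ if the parameters converge in $[0,\infty]^2$ and the functions converge locally uniformly on each branch. When $a=\infty$, only the stem is considered.

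**Lemma 7.** The map $\Pi$ is continuous for this convergence, so $\bar\Pi$ is continuous on $[0,\infty]^2$. The set $\mathcal K$ is closed, and the laws with $0<a,\ell<\infty$ are dense in it.

**Proof.** By (6), the probability of leaving the ball of radius $z$ by time $T$ tends to zero as $z\to\infty$, uniformly over lassos. We may therefore make three reductions:

- multiply each function by a continuous cutoff in $|x|$ that equals $1$ on $[0,z]$ and $0$ on $[2z,\infty)$;
- replace $(a,\ell)$ by $(a\wedge2z,\ell\wedge4z)$;
- end the tail at coordinate $10z$.

All the spaces are now quotients of $[0,10z]$. The glued points converge and the functions converge uniformly. The last part of Lemma 6 gives continuity. Density follows from the same truncation, and from inserting a short stem or loop on which $w$ is constant.

For closedness we first need a hitting estimate. If $d(x,y)\le z$, then $\beta$ from $x$ leaves the ball of radius $16z$ about $x$ before hitting $y$ with probability at most $R(x,y)/(4z)\le1/4$. Its mean exit time is $O(z^2)$. So it hits $y$ by time $Cz^2$ with probability at least $1/2$. Chaining along a geodesic shows that any point within distance $D$ of the root is hit by time $T/2$ with probability at least $c(D,T)>0$.

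Suppose $\Pi(a_j,\ell_j,w^j)$ converges. The $w^j$ must be equicontinuous on bounded balls. Otherwise, along a subsequence, there are bounded $x_j,y_j$ with $d(x_j,y_j)\to0$ and $|w^j(x_j)-w^j(y_j)|\ge c$. With probability bounded below, $\beta$ visits these two points within a time $o(1)$ of each other before time $T$, which contradicts tightness. Arzelà–Ascoli now gives a convergent subsequence of triples, and continuity puts the limit law in $\mathcal K$. ∎

### Proof of Theorem 2

(a) Fix $D$. By (5), a link with $u\le D2^k$ and $v-u\ge2^k/D$ exists with probability at most $C_D/k$. If $\Sigma<\infty$, Borel–Cantelli shows that every limit point of $(a_n,\ell_n)$ along $\mathcal N$ has $a=\infty$ or $\ell=0$. Apply Theorem 1 and Lemma 7.

(b) Theorem 1 and Lemma 7 give relative compactness of $(\bar Q_n)$, and show that all limit points have the stated form. It remains to show that each stated law occurs.

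Fix $0<a<b<\infty$ and a continuous $w:[0,\infty)\to\mathbb R^4$ with $w(0)=0$ and $w(a)=w(b)$. Fix $D>b+1$ and a small $\varepsilon>0$. Let $H_n$ be the event that $\sup_{[0,D]}|w_n-w|<\varepsilon$ and that some link has $|u/n-a|<\varepsilon$ and $|v/n-b|<\varepsilon$.

Choose $\zeta>0$ sufficiently small in terms of $\varepsilon$ and $w$. Then choose $\theta<\min\{\varepsilon,a,b-a\}$ so that $w$ oscillates by at most $\zeta/4$ on $[0,\theta]$ and on $[a,a+\theta]$. Let $G_n=\{\sup_{[0,\theta]}|w_n|\le\zeta/4\}$. We claim that for large $n$,
$$\mathbf P\bigl(H_n\mid S_0,\dots,S_{\lceil\theta n\rceil}\bigr)\ge\frac{c}{\log n}\,1_{G_n}.\tag{17}$$

Put $K=S[an,(a+\theta)n]$. By Donsker's theorem, the full support of Wiener measure and (4), on $G_n$ there is conditional probability at least $c$ that
$$\sup_{[0,b]}|w_n-w|<\zeta\quad\text{and}\quad\operatorname{Cap}K\ge\theta n/\log n.$$
In that case $K$ lies within $3\zeta\sqrt n$ of $S_{bn}$.

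Condition on the path up to time $bn$. By (2), the last visit to $K$ falls in $[(b+\zeta^2)n,(b+2\zeta^2)n]$ with probability at least $c_0\operatorname{Cap}K/(\zeta^2n)$. By (3), the walk moves $\varepsilon\sqrt n/4$ away from $S_{bn}$ and later hits $K$ with probability at most $C_0\operatorname{Cap}K/(\varepsilon^2n)$. Here $c_0$ and $C_0$ are absolute constants.

So for small $\zeta$, with probability at least $c/\log n$ the walk hits $K$ before time $(b+2\zeta^2)n$ and before moving that far. Up to this hitting time, $|w_n-w|\le3\varepsilon/4$. By the strong Markov property and Donsker's theorem, $w_n$ then follows the increments of $w$ to within $\varepsilon/8$ until time $D$, with probability bounded below. This proves (17).

Since $\Sigma=\infty$, we can choose $n_j\in\mathcal N$ with $\theta n_{j+1}\ge Dn_j+1$ and $\sum_j1/\log n_j=\infty$. Since $\mathbf P(G_n)\ge c$, the sum $\sum_j1_{G_{n_j}}/\log n_j$ diverges with positive probability. By (17) and Lévy's conditional Borel–Cantelli lemma, $H_{n_j}$ occurs infinitely often with positive probability. This event is invariant under finite permutations of the increments of $S$. By the Hewitt–Savage law, it has probability one.

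Let $\varepsilon\downarrow0$ and $D\uparrow\infty$ along sequences. Using (14), we find that almost surely
$$(a_n,\ell_n,w_n)\to(a,b-a,w)\quad\text{along a subsequence of }\mathcal N.\tag{18}$$
Thus $\Pi(a,b-a,w)$ is a limit point of $(Q_n)_{n\in\mathcal N}$. Applying this to a countable dense subset of $\mathcal K$ completes the proof. ∎

### Proof of Theorem 3

Let $I=[x,x']$ with $0\le x<x'<b$, and put $E_n(I,b)=\{S(nI)\cap S[nb,\infty)\ne\emptyset\}$. By the local limit theorem, uniformly in $z$,
$$\frac4{\pi^2g}\bigl(e^{-2|z|^2/g}-o(1)\bigr)\le\sum_{j\ge g}p_j(z)\le\frac{4}{\pi^2g}(1+o(1)).$$

Condition at time $nx'$ and apply (2) with $K=S(nI)$ and $g=n(b-x')$. Use the $L^1$ convergence in (4) and the bound $\mathbf E(\operatorname{diam}K)^2\le Cn|I|$. All limit points of $(\log n)\mathbf P(E_n(I,b))$ then lie between
$$\frac{|I|}{2(b-x')}\Bigl(1-\frac{C|I|}{b-x'}\Bigr)\quad\text{and}\quad\frac{|I|}{2(b-x')}.$$

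The event $\{a_n\in I,\ a_n+\ell_n\ge b\}$ is contained in $E_n(I,b)$. By (14), for large $n$ it contains $E_n(I',b')\cap\Omega_k$ whenever $I'$ lies in the interior of $I$ and $b'>b$. By (13) it therefore obeys the same bounds, with or without the endpoints of $I$. Subdividing $I$ gives
$$(\log n)\,\mathbf P(a_n\in I,\ a_n+\ell_n\ge b)\to\int_I\frac{da}{2(b-a)}.$$
Hence $(\log n)\operatorname{Law}(a_n,\ell_n)$ converges vaguely on $[0,\infty)\times(0,\infty]$ to $da\,d\ell/(2\ell^2)$.

By Lemma 7, $F\circ\bar\Pi$ is continuous and compactly supported on this space. By (16) and compactness of the range of $\bar\Pi$, on $\Omega_k$ we have
$$|F(\bar Q_n)-F(\bar\Pi(a_n,\ell_n))|\le o(1)\,1\{a_n\le C,\ \ell_n\ge c\},$$
with a deterministic $o(1)$. Take expectations and use (13). ∎

## 7. Proof of Theorem 4

### Exit times

The normalising function at $r=r_n$ is asymptotic to $t_n$, and $\lceil r_n\rceil$ takes every large integer value. It therefore suffices to study $E^{\mathcal G}\tau_{r_n}/t_n$.

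On $\Omega_k$, (15) shows that the ball of radius $r_n$ has $O(n)$ vertices. Each is within resistance $2r_n+1$ of the complement. So the mean exit time from any starting point is $O(nr_n)=O(t_n)$. As in (12), $\tau_{r_n}/t_n$ is bounded in $L^2(P^{\mathcal G})$.

Let $u(z)$ be the mean time for $|\beta|$ to reach $z$ on $\Gamma(a,\ell)$. Integrating twice the piecewise linear Green function gives
$$u(z)=\begin{cases}z^2,&z\le a,\\ z^2-\tfrac43a(z-a),&a<z\le a+\ell/2,\\ z^2+2\ell(z-a),&z>a+\ell/2.\end{cases}$$
In all cases $u(z)/z^2\in[2/3,5]$.

Suppose $(a_n,\ell_n)\to(a,\ell)$ along a subsequence. Theorem 1 for all integers $T$, Lemma 7 and uniform integrability place all limit points of $E^{\mathcal G}\tau_{r_n}/t_n$ along it in $[u(1-),u(1+)]\subseteq[2/3,5]$.

Conversely, by (18), almost surely every $(a,\ell)$ is a limit point of $(a_n,\ell_n)$. The values $u(1)$, over parameters for which $u$ is continuous at $1$, are dense in $[2/3,5]$. This proves (a).

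### Laws of the iterated logarithm

Put $\lambda=\log\log n$ and
$$D_n=\max_{j\le t_n}\frac{d_{\mathcal G}(0,X_j)}{r_n\sqrt\lambda},\qquad U_n=\max_{j\le t_n}\frac{|X_j|}{\sqrt n\,\lambda^{3/4}}.$$
Since $\log t_n\sim2\log n$, part (b) is equivalent to
$$\limsup D_n=\sqrt2,\qquad \limsup U_n=y_*:=(2/27)^{1/4}.$$
The minimum of $x^2/2+2y_*^2/x$ over $x>0$ is $1$, attained at $x_*=\sqrt{2/3}$. The same optimisation underlies Burdzy's law of the iterated logarithm for iterated Brownian motion [B].

*Deviations of $X$.* Fix $x>0$. We claim that, on $\Omega_k$,
$$P^{\mathcal G}(D_n\ge x)\le(\log n)^{-x^2/2+o(1)}.\tag{19}$$
We also claim that if $\ell_n=0$, the reverse inequality holds from every starting vertex. The $o(1)$ terms are deterministic.

Fix a large $K$, and divide $[0,x\sqrt\lambda]$ into $p=\lfloor\lambda/K\rfloor$ equal intervals. Let $\sigma$ be the time, in units of $t_n$, for $d_{\mathcal G}(0,X)/r_n$ to pass from the bottom of one interval to its top.

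The process $|\beta|$ is Brownian away from the levels $0$, $a_n$ and $a_n+\ell_n/2$. These levels split the interval into at most three parts. The time spent inside a part of length $z$ while crossing it is the passage time of a reflected Brownian motion. Its Laplace transform at $\xi^2/2$ is $1/\cosh(\xi z)\le2e^{-\xi z}$.

The error in (16) is $o(\lambda^{-1/2})$. Taking $\xi=x\sqrt\lambda$, we get $Ee^{-x^2\lambda\sigma/2}\le9e^{-x^2K}$ for large $n$, uniformly in the interval and the starting vertex. The strong Markov property gives
$$P^{\mathcal G}(D_n\ge x)\le e^{x^2\lambda/2}\bigl(9e^{-x^2K}\bigr)^p.$$
If $\ell_n=0$, then (16) and the Gaussian tail give $P(\sigma\le1/p)\ge e^{-x^2K/2-O(\log K)}$, and we multiply over the intervals. Letting $K\to\infty$ proves both claims.

*Deviations of $S$.* Strong approximation and the Gaussian tail give
$$\mathbf P\Bigl(\max_{s\le xn\sqrt\lambda}|S_s|\ge y\sqrt n\,\lambda^{3/4}\Bigr)=(\log n)^{-2y^2/x+o(1)}.\tag{20}$$
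The same holds for the endpoint in place of the maximum.

*Upper bounds.* By monotonicity of the running maxima, it suffices to work along $n=\lfloor\kappa^j\rfloor$ for each $\kappa>1$. Borel–Cantelli and (19) give $\limsup D_n\le\sqrt2$.

Fix $y>y_*$ and a small $x_0>0$. We show that $\Omega_k\cap\{D_n\le2,\ U_n\ge y\}$ has annealed probability $O((\log n)^{-1-c})$, which is summable along these sequences. There are three cases.

1. Suppose $D_n\le x_0$. By (15), each visited vertex is a signed sum of at most two increments of $S$, over subintervals of $[0,N]$ of length at most $2x_0n\sqrt\lambda$. A union bound gives probability at most $CM^3(\log n)^{-cy^2/x_0}$. This is small enough when $x_0$ is small.
2. Suppose $D_n>x_0$ and some link has $u\le3n\sqrt\lambda$ and length at least $n$. By (5) and (19), this has probability at most $(\log n)^{-1-x_0^2/2+o(1)}$.
3. Suppose there is no such link and $D_n\in[x,x+\theta]$, where $x_0\le x\le2$. By (15), the visited vertices have indices at most $((x+\theta)\sqrt\lambda+2)n$. By (19) and (20), the probability is at most $(\log n)^{-x^2/2-2y^2/(x+\theta)+o(1)}$. For small $\theta$ the exponent is uniformly below $-1$, and finitely many such intervals cover $[x_0,2]$.

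Thus $\limsup U_n\le y_*$.

*Lower bounds.* Take $n_j=\kappa^j$ with $\kappa$ a large integer, and write $\lambda_j=\log\log n_j$. By Theorem 1(b),
$$\sum_jj^{-1/3}1\{\ell_{n_j}\ne0\}<\infty\quad\text{almost surely.}$$
Let $x\ge x_*$. Let $\mathcal J$ be a set of indices determined by $S$, with $\sum_{j\in\mathcal J}j^{-x^2/2-\theta}=\infty$ for some $\theta>0$. Since $x^2/2\ge1/3$, we can discard the indices with $\ell_{n_j}\ne0$ and keep this divergence.

Apply the reverse of (19) on consecutive time intervals of lengths $\lfloor t_{n_j}\rfloor$. By conditional Borel–Cantelli, for infinitely many $j\in\mathcal J$ the walk reaches distance $xr_{n_j}\sqrt{\lambda_j}$ by time $(1+2\kappa^{-2})t_{n_j}$. Taking $\mathcal J=\mathbb N$, then $x\uparrow\sqrt2$ and $\kappa\to\infty$, gives $\limsup D_n\ge\sqrt2$.

Finally take $x=x_*$ and $y<y_*$. Put $s_j=\lfloor x_*n_j\sqrt{\lambda_j}\rfloor$ and
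$$\mathcal J=\bigl\{j:|S_{s_j}-S_{s_{j-1}}|\ge y\sqrt{n_j}\,\lambda_j^{3/4}\bigr\}.$$
The events $\{j\in\mathcal J\}$ are independent. By (20), for large $\kappa$ their probabilities are eventually at least $j^{-2/3+c}$. So $\sum_{j\in\mathcal J}j^{-1/3-\theta}=\infty$ almost surely for small $\theta$.

When $\ell_{n_j}=0$ and the walk first reaches distance $x_*r_{n_j}\sqrt{\lambda_j}$, it is within $\sqrt{n_j}$ of $S_{s_j}$, by (15) and (v). The classical law of the iterated logarithm gives $|S_{s_{j-1}}|\le C\kappa^{-1/2}\sqrt{n_j}\,\lambda_j^{3/4}$ eventually. Letting $\kappa\to\infty$ and $y\uparrow y_*$ gives $\limsup U_n\ge y_*$. ∎
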